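# A short proof of Garoufalidis's brane theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis bounded the graded quotients of the Goussarov–Habiro filtration of a 3-manifold M by a group of graphs coloured by a link spanning H₁(M), and showed that the bound does not depend on the link. We give a short proof without pictures. One homological formula gives both the brane relations and surjectivity. One explicit retraction gives independence of the link, with a compatibility that holds over ℤ.

## 1. The theorem

Let M be a compact connected oriented 3-manifold, possibly with boundary. Links are oriented and lie in the interior of M. Homology has integer coefficients.

For a Y-link G in M put
$$[M,G]=\sum_{G'\subset G}(-1)^{|G'|}M_{G'},$$
where G′ runs over the unions of components of G and $M_{G'}$ is the result of surgery. The Goussarov–Habiro group $\mathcal F_m(M)$ is generated by these elements for G with at least m components [GGP, Lemma 1.1]. Put $\mathcal G_m=\mathcal F_m/\mathcal F_{m+1}$ and $\mathcal G(M)=\bigoplus_m\mathcal G_m$.

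A *graph* is a finite unitrivalent graph with a cyclic order at each trivalent vertex and a trivalent vertex in each component. Its degree is the number of trivalent vertices. Its univalent vertices are *legs*.

Let b be a framed link, so that H₁(b) is free abelian on the components of b. Call b *spanning* if H₁(b) → H₁(M) is onto. Let $\mathcal B(b)$ be the abelian group generated by graphs with legs coloured by H₁(b), modulo linearity in each colour, AS, IHX and LOOP. The last relation kills graphs with a looped edge.

A class S ∈ H₂(M,b) has a boundary ∂S ∈ H₁(b). For v ∈ H₁(b), let S·v be the intersection number of S with the push-off of v along the framing.

Let D be a graph with one uncoloured leg ∗, whose other legs l have colours $c_l$. Write D(v) for D with ∗ coloured v, and $D_l$ for D with ∗ glued to l. Define
$$R_S(D)=D(\partial S)+\sum_{l\ne *}(S\cdot c_l)\,D_l,\qquad \mathcal A^o(b)=\mathcal B(b)\big/\langle R_S(D)\text{ for all }S,D\rangle .$$

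These are the brane relations of [Ga], written uniformly. A closed surface gives a class with ∂S = 0, and $R_S$ is the closed brane relation. A surface bounded by a null-homologous label c₀, realised by parallel copies of components of b, gives a class with ∂S = c₀, and $R_S$ is the open brane relation. These classes generate H₂(M,b) by the exact sequence of the pair, and $R_S$ is linear in S. So $\mathcal A^o(b)$ is the group defined in [Ga].

**Theorem.** *There are homomorphisms $W_b:\mathcal A^o(b)\to\mathcal G(M)$, one for each spanning link b, with the following properties.*

*(i) The image of $W_b$ contains $2\,\mathcal G(M)$. In particular, $W_b\otimes\mathbb Z[1/2]$ is onto.*

*(ii) For any spanning links b and b′ there is an isomorphism $W_{b,b'}:\mathcal A^o(b)\to\mathcal A^o(b')$ with $W_b=W_{b'}\circ W_{b,b'}$.*

### Previous work and what is new

This is Theorem 1 of Garoufalidis [Ga], slightly sharpened: there, surjectivity and the identity in (ii) are asserted over ℤ[1/2]. The theory is due to Goussarov [Go] and Habiro [Ha]. The case of integral homology spheres is treated in [GGP], and was reproved by Auclair and Lescop [AL]. For general M, I know of no proof other than the original one. The two proofs compare as follows.

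| Step | In [Ga] | Here |
|---|---|---|
| Brane relations | A pictorial reduction of a surface, band by band | Lemma 2, an identity in the first homology of a link complement |
| Surjectivity | Reduction to contractible leaves, an auxiliary untying surgery link, and further clover identities | Lemma 2 again |
| Change of link | Three moves on spanning links, with an isomorphism for each | One operation, adding a component |
| Compatibility with W | A check for each move, including a surgery computation for a change of framing | Immediate from the definition |

We use no result proved in [Ga]. From clover calculus we use only the standard local rules of §2, which [Ga] also uses.

Several ideas are borrowed. Linearity in the homology class of a leaf appears in [AL] for homology spheres, and in [Mo] in an equivariant setting. We prove the version we need. Spin structures are used to control framings in degree one in [Ma]. Passing through b ∪ b′, and eliminating a null-homologous colour by the open brane relation, both occur in [Ga]. The sum over pairings in §5 is a form of Wick's formula, and a similar sum is used in [Ga] to change framings.

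## 2. The local rules

A Y-graph is an embedded copy of a planar surface: a disc joined by three bands, the *edges*, to three annuli, the *leaves*. The counterclockwise direction orients the leaves and orders them cyclically, and the annuli frame them. So a Y-link G with m components determines a *leaf system* L, that is, a framed link whose 3m components are grouped into cyclically ordered triples. Every leaf system arises in this way.

The following rules hold in $\mathcal G_m$. See [GGP, §4], and [GGP, Lemma 2.3] for LOOP.

**(Y1) Edges.** *Sliding an edge along a knot, or giving it a full twist, does not change [M,G].*

Two Y-links with the same leaf system can be isotoped to have the same discs and annuli. Their edges then differ by these moves and isotopy. So the class of [M,G] depends only on the isotopy class of L, and we denote it by [L].

**(Y2) Cutting a leaf.** *Fix all leaves but one, let X be their complement in M, and let f(J) be the value of [L] when the remaining leaf is the framed knot J ⊂ X. If P ⊂ X is an embedded oriented pair of pants with ∂P = J − J₁ − J₂, all framed by P, then f(J) = f(J₁) + f(J₂).*

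Let D be a graph, and let K be a framed link whose components are indexed by the legs of D. For each internal edge of D, add to K a 0-framed Hopf link of linking number −1, in a small ball of its own. There is now one knot for each half-edge at a trivalent vertex, so the vertices group these knots into a leaf system. Write [D;K] for its class. Every [L] has this form, with D a union of tripods.

**(Y3)** *For fixed K, the map D ↦ [D;K] satisfies AS, IHX and LOOP.*

The sign of the Hopf links does not matter in (Y3). By (1) below, the opposite convention multiplies [D;K] by −1 for each internal edge.

## 3. The homological formula

Fix a spin structure on M; every oriented 3-manifold has one. A framed knot inherits a spin structure. Call the framing *even* if this is the bounding spin structure of the circle, and *odd* otherwise.

Adding a full twist changes the parity. The boundary of a compact oriented embedded surface, framed by the surface, has an even number of odd components, because the surface is spin and $\Omega_1^{\rm Spin}=\mathbb Z/2$. In particular, the 0-framed unknot is even.

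**Lemma 1.** *Let X and f be as in (Y2).*

*(a) There is an element s with 2s = 0 such that adding a full twist to J adds s to f(J).*

*(b) There is a homomorphism $h:H_1(X)\to\mathcal G_m$ with f(J) = h(J) for every evenly framed J.*

*Proof.* Apply (Y2) to a pair of pants inside a small disc. For the 0-framed unknot U this gives f(U) = 2f(U), so f(U) = 0. Next apply (Y2) to a framing annulus of J with a small disc removed. This gives
$$f(-J)=-f(J).\tag{1}$$
So (Y2) says that f sums to zero over the oriented boundary of any pair of pants. A compact oriented surface F ⊂ X, with a few discs removed, can be cut into pairs of pants. The cutting curves cancel by (1). Hence, with the framings given by F,
$$\sum_{J\subset\partial F}f(J)=0.\tag{2}$$

(a) Adding a twist is a band sum with a small 1-framed unknot U₁, so it adds s = f(U₁). Since U₁ is isotopic to −U₁, equation (1) gives 2s = 0.

(b) For a link in X, let h be the sum of f over its components, each evenly framed. This is well defined by (a). A null-homologous link bounds a compact oriented embedded surface in X. Passing from the surface framings to even framings adds an even multiple of s to (2), so h vanishes on the link. Since h is also additive and isotopy invariant, it factors through H₁(X). ∎

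Write ⟨D;K⟩ for [D;K] with every component of K reframed evenly. By Lemma 1(a), this depends only on the unframed link K, and
$$2[D;K]=2\langle D;K\rangle .\tag{3}$$

**Lemma 2.** *Let D be a graph with a distinguished leg ∗, whose other legs l index the components $K_l$ of a link K. Let C be a 2-chain in M with $\partial C=\sum_i n_iJ_i$, where the $J_i$ are knots disjoint from K. Then, with $J_i$ assigned to ∗,*
$$\sum_i n_i\,\langle D;J_i\cup K\rangle+\sum_{l\neq *}(C\cdot K_l)\,\langle D_l;K\smallsetminus K_l\rangle=0.$$

*Proof.* Make C transverse to K, and place the balls containing the Hopf links away from C. Let X and h be as in Lemma 1 for the leaf at ∗. Remove from C a small disc around each point of C ∩ K. This shows that
$$\sum_i n_iJ_i=\sum_l(C\cdot K_l)\,\mu_l\quad\text{in }H_1(X),$$
where $\mu_l$ is a small positive meridian of $K_l$. After applying h, it remains to show that $h(\mu_l)=-\langle D_l;K\smallsetminus K_l\rangle$.

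Put $\mu_l$ at ∗, and now vary the leaf $K_l$. In the complement of the other leaves, $K_l$ is homologous to K′ + μ′. Here K′ is $K_l$ rerouted to miss the small disc bounded by $\mu_l$, and μ′ is a small positive meridian of $\mu_l$. By Lemma 1(b), $h(\mu_l)$ is the sum of the two corresponding terms.

The term with K′ vanishes, since $\mu_l$ then bounds a disc missing all other leaves. In the term with μ′, the two leaves form a positive Hopf link in a small ball. By (1), this term is $-\langle D_l;K\smallsetminus K_l\rangle$. ∎

## 4. Proof of (i)

Use the framing to identify a tubular neighbourhood N of b with b × D². A *parallel* of a component x of b is a knot x × {p} with p ≠ 0.

Given a graph D coloured by components of b, assign to its legs distinct parallels of their colours. Call the resulting link K, and set
$$W_b(D)=\langle D;K\rangle .$$
Any two choices of K are isotopic, by moving the points p in D². Extend $W_b$ linearly in the colours. It respects AS, IHX and LOOP by (Y3).

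Given S ∈ H₂(M,b), apply Lemma 2 to a chain C representing S. Take the $J_i$ to be the components of b, and the $K_l$ to be parallels of the colours $c_l$. Then $C\cdot K_l=S\cdot c_l$, and the lemma says exactly that $W_b(R_S(D))=0$. So $W_b$ is defined on $\mathcal A^o(b)$.

We claim that every ⟨D;K⟩ lies in the image of $W_b$. Any link can be isotoped off N. So it suffices to treat links K whose components are either parallels or lie outside N. We use induction on the number of components outside N. If there are none, ⟨D;K⟩ is in the image by definition.

Otherwise let J be a component outside N. Since b is spanning, there is a 2-chain C with $\partial C=J-\sum_i n_iJ_i$, where the $J_i$ are new parallels. Lemma 2 expresses ⟨D;K⟩ as an integer combination of terms of two kinds: J is replaced by a parallel, or J is deleted together with one other component. All these terms have fewer components outside N. This proves the claim.

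The classes [D;K] generate $\mathcal G(M)$, so (3) shows that the image contains $2\,\mathcal G(M)$. ∎

## 5. Proof of (ii)

For any framed link c and any S, T ∈ H₂(M,c),
$$S\cdot\partial T=T\cdot\partial S.\tag{4}$$
This is proved like the symmetry of linking numbers. Move T to a chain T⁺ transverse to S, by a small isotopy that pushes c along its framing. Counting the endpoints of the 1-chain S ∩ T⁺ shows that S meets ∂T⁺ algebraically as often as T⁺ meets ∂S. The first number is S·∂T. Undoing the isotopy, the second is the intersection number of T with the opposite push-off of ∂S. This equals T·∂S, since the two push-offs are isotopic in M ∖ c.

**Lemma 3.** *If a spanning link b is a sublink of a framed link c, then the inclusion of colours induces an isomorphism $\iota:\mathcal A^o(b)\to\mathcal A^o(c)$.*

*Proof.* The map ι is well defined, because H₂(M,b) → H₂(M,c) preserves boundaries and intersection numbers. By induction we may assume that c = b ∪ x for a single knot x.

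Since b is spanning, there is T ∈ H₂(M,c) with ∂T = x − v for some v ∈ H₁(b). Put y = x − v, and colour graphs by the basis b ∪ {y} of H₁(c). The exact sequence
$$H_2(M,b)\to H_2(M,c)\to H_1(c,b)=\mathbb Zx$$
shows that T and the image of H₂(M,b) generate H₂(M,c). So the brane relations for c are generated by the $R_T(D)$ and by the $R_S(D)$ with S ∈ H₂(M,b).

The relation $R_T(D)=0$ reads
$$D(y)=-\sum_l(T\cdot c_l)\,D_l .$$
It lowers the number of y-coloured legs, so ι is onto.

We now construct a left inverse. A *pairing* of a graph is a set P of disjoint pairs of coloured legs, such that every y-leg lies in a pair and every pair contains a y-leg. Give a pair with colours y and z the weight −T·z, where z = y is allowed. Let w(P) be the product of the weights, and let $D_P$ be the result of gluing each pair. Define
$$\rho(D)=\sum_P w(P)\,D_P .$$
Gluing legs carries AS, IHX and LOOP relations to relations of the same kind. So ρ is a homomorphism $\mathcal B(c)\to\mathcal B(b)$. It fixes every b-coloured graph. It remains to check the two families of brane relations.

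Let D have an uncoloured leg ∗. Sorting the pairings of D(y) by the partner l of ∗ gives
$$\rho(D(y))=-\sum_l(T\cdot c_l)\,\rho(D_l).$$
That is, $\rho(R_T(D))=0$.

Now let S ∈ H₂(M,b), and expand $\rho(R_S(D))$. There are two kinds of terms.

- The terms in which ∗ remains a leg, or is glued to a b-coloured leg, add up to $\sum_P w(P)R_S(D_P)$. Here P runs over the pairings of the legs other than ∗.
- The leg ∗ can be glued to a y-leg l in two ways. It can be glued by ρ in the term D(∂S), with coefficient −T·∂S. It can also be glued by $R_S$ itself, with coefficient S·y = S·∂T.

Therefore
$$\rho(R_S(D))=\sum_P w(P)\,R_S(D_P)+(S\cdot\partial T-T\cdot\partial S)\sum_{l:\,c_l=y}\rho(D_l).$$
The first sum consists of brane relations for b, and the second term vanishes by (4). So ρ induces a map $\mathcal A^o(c)\to\mathcal A^o(b)$ with ρι = id. ∎

Now let b and b′ be spanning links. An isotopy of b′ changes neither $\mathcal A^o(b')$ nor $W_{b'}$, so we may assume that the two links are disjoint. Put c = b ∪ b′. Lemma 3 gives isomorphisms
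$$\mathcal A^o(b)\xrightarrow{\ \iota\ }\mathcal A^o(c)\xleftarrow{\ \iota'\ }\mathcal A^o(b').$$
By the definition of W, we have $W_c\iota=W_b$ and $W_c\iota'=W_{b'}$. Hence $W_{b,b'}=(\iota')^{-1}\iota$ satisfies $W_{b'}\circ W_{b,b'}=W_b$. ∎

## 6. A remark on framings

In [Ga] the leaves keep the framing of b, whereas we reframe them evenly. By (3), the two recipes give the same map over ℤ[1/2]. They agree over ℤ when b is evenly framed. The group $\mathcal A^o(b)$ is always defined using the given framing of b, which is arbitrary.

The spin structure serves only to control the 2-torsion element s of Lemma 1, so that the brane relations hold over ℤ. A reader who inverts 2 from the start has s = 0 and can ignore spin structures altogether.
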